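\documentclass[a4paper,10pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{LM}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\w}{\varpi}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\D}{\Delta}
\newcommand{\Dist}{\mathcal{D}}
\newcommand{\Cc}{\mathcal{C}_c^\infty}
\newcommand{\Ci}{\mathcal{C}^\infty}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}

\title{\textbf{A short proof of the distinction of the Steinberg representation for inner forms of $GL(n)$}}
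\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a separable quadratic extension $E/F$ of non archimedean local fields, with quadratic character $\eta_{E/F}$, and a central division $F$-algebra $D$ of index $d$. By a theorem of Matringe, the only character of $GL(m,D)$ which is a quotient of the Steinberg representation of $GL(m,D\otimes_F E)$ is $\eta_{E/F}^{md-1}\circ\Nrd$, and it occurs with multiplicity one. We give a short proof, in which the representation theory is limited to Frobenius reciprocity and the filtration by orbits. It needs no analytic continuation, no zeta integral and no double coset representatives, and it is valid in every characteristic.
\end{abstract}

\section{Introduction}

Fix a separable quadratic extension $E/F$ of non archimedean local fields, a central division $F$-algebra $D$ of dimension $d^2$, and an integer $m\geq 1$. Put $H=GL(m,D)$ and $G=GL(m,D\otimes_F E)$. Write $\Nrd$ for the reduced norm, $\eta_{E/F}$ for the nontrivial character of $F^*/N_{E/F}(E^*)$, and $\eta$ for the character $\eta_{E/F}\circ\Nrd$ of $H$. This note gives a new proof of the following result about the Steinberg representation $St$ of $G$.

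\begin{thm*}
For a character $\chi$ of $H$, the space $\Hom_H(St,\chi)$ is a line if $\chi=\eta^{md-1}$, and is zero otherwise.
\end{thm*}

The theorem is due to Matringe \cite{M}, who works in characteristic different from $2$. It is a case of a conjecture of Prasad (\cite{P01}, \cite{P15}). For $D=F$ it had been obtained from Asai $L$-factors in \cite{AR}, and the case of $GL(2)$ goes back to \cite{H} and \cite{P92}. Broussous and Court\`es treated split groups in odd residual characteristic by means of the Bruhat--Tits building (\cite{BC}, \cite{C}), an approach carried over to other symmetric pairs in \cite{WZ} and \cite{S}. In characteristic zero, Beuzart-Plessis \cite{BP} deduced the conjecture for all reductive groups from an integral formula for multiplicities.

The closest proof to ours is that of \cite{M}, and we keep its outline. One views $St$ as a quotient of the space of functions on the flag variety, shows that only the open $H$-orbit matters, which leaves at most two characters, and excludes one of them by a reduction to rank one. In \cite{M} this is done separately for $d$ even and $d$ odd, and it rests on three substantial ingredients. We dispense with all three.

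The first is an explicit description of the double cosets $P\backslash G/H$, of their stabilisers, and of the modulus characters of these. All we need is that the stabiliser of a flag which is not opposite to its Galois conjugate is not unimodular, and a single contracting element shows this (Proposition \ref{nonunimodular}). That the non open orbits should be ruled out by the general structure of their stabilisers is a remark of Prasad, reported in the introduction of \cite{M}.

The second is the theorem of Blanc and Delorme \cite{BD} on rational families of invariant linear forms, from which the existence statement is derived. We observe that the same failure of unimodularity already gives existence. Indeed the obstruction to extending a linear form across an orbit is a two dimensional representation of the stabiliser, and it splits (Lemma \ref{split}). Extending linear forms by a homological vanishing is a known idea: it is used in \cite{BD}, and Hong and Sun \cite{HS} prove a general automatic extension theorem in characteristic zero. The case needed here takes a few lines, and we prove it directly.

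The third is the evaluation of a regularised period in rank one through Godement--Jacquet integrals. Some argument is needed at this point, since the exact sequences alone do not decide the case of the trivial character (see \cite[Section 3]{B}). We use a sign. If an invariant distribution on the projective line over $D\otimes_F E$ is positive on the open orbit, then homogeneity forces it to be negative on every lattice. As the projective line is the disjoint union of two lattices, one in each chart, the total mass is not zero (Proposition \ref{mass}).

The only results that we use without proof are the classical ones listed in Section \ref{facts}.

\section{Notations and standard facts}\label{facts}

Let $\w$ be a uniformiser of $F$, and $q$ the cardinality of its residue field. Put $A=\M(m,D)$ and $A_E=A\otimes_F E$, so that $H=A^*$ and $G=A_E^*$. We write $a\mapsto\ov a$ for the Galois involution of $A_E$. We identify $A_E$ with $\M(n,\D)$, where $\D$ is a central division $E$-algebra. Here $n=m$ if $d$ is odd and $n=2m$ if $d$ is even, so in both cases
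$$n\equiv md \pmod 2.$$
For a central simple algebra over a non archimedean local field, the reduced norm maps the unit group onto the multiplicative group of the center, and its kernel is the derived group (see \cite[Section 1.4]{PR}).

We use Galois descent in the following form.

\begin{prop}\label{descent}
Let $T$ be a finite dimensional $E$-vector space with a semi-linear involution, and $T_0$ the set of fixed points. Then $T=T_0\otimes_F E$. Since $F$ is infinite, $T_0$ therefore meets every nonempty Zariski open subset of $T$.
\end{prop}

Let $V=\D^n$ be the right $\D$-vector space of columns. We identify a subspace of $V$ with the right ideal of $A_E$ formed by the matrices whose columns lie in it. All right ideals arise in this way. Hence the Galois involution acts on the subspaces of $V$, preserving inclusions and dimensions, and $\ov{gW}=\ov g\,\ov W$ for $g\in G$.

A \emph{flag of length $r$} is a chain of subspaces $0=V_0\subsetneq V_1\subsetneq\dots\subsetneq V_r=V$. It is \emph{complete} if $r=n$. A \emph{flag variety} is a $G$-orbit of flags. By the Bruhat decomposition, any two flags have an \emph{adapted basis}, that is, a basis of $V$ such that each member of either flag is spanned by basis vectors. In particular $G$ has finitely many orbits on pairs of flags.

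Two flags $(V_j)$ and $(V'_j)$ of length $r$ are \emph{opposite} if $V=V_j\oplus V'_{r-j}$ for all $j$. In this case, with $W_j=V_j\cap V'_{r+1-j}$, one has
$$V_j=W_1\oplus\dots\oplus W_j,\qquad V'_j=W_{r+1-j}\oplus\dots\oplus W_r.$$
So the opposite pairs in a given flag variety form at most one $G$-orbit, and the stabiliser of such a pair is $\prod_j GL(W_j)$.

Let $X$ be the variety of complete flags. For $1\leq i\leq n-1$, let $p_i:X\to X_i$ be the surjection which forgets the member of dimension $i$. By definition,
$$St=\Ci(X)\Big/\sum_{i=1}^{n-1}p_i^*\,\Ci(X_i).$$

Representations and characters are smooth and complex. We write $\rho^\vee$ for the contragredient of $\rho$, and $\Ind$ (resp.\ $\ind$) for un-normalised induction (resp.\ compact induction). The modulus character $\delta_S$ of a closed subgroup $S$ of $H$ is positive, and is trivial exactly when $S$ is unimodular. The group $H$ is unimodular, so Frobenius reciprocity reads as follows (\cite[2.25, 2.28, 2.29]{BZ}).

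\begin{prop}\label{Frob}
Let $\rho$ be a representation of $S$, $\pi$ a representation of $H$, and $\chi$ a character of $H$.
\begin{enumerate}
\item[(a)] $(\ind_S^H\rho)^\vee\simeq\Ind_S^H(\delta_S\rho^\vee)$.
\item[(b)] Evaluation at $1$ gives an isomorphism $\Hom_H(\pi,\Ind_S^H\rho)\simeq\Hom_S(\pi,\rho)$.
\item[(c)] $\Hom_H(\ind_S^H\rho,\chi)\simeq\Hom_S(\rho,\delta_S\chi)$, functorially in $\rho$.
\end{enumerate}
\end{prop}

The last fact is the filtration by orbits (\cite[1.5, 1.6, 1.8]{BZ}). We write $H_y$ for the stabiliser in $H$ of a point $y$.

\begin{prop}\label{filtr}
Suppose that $H$ acts continuously, with finitely many orbits, on a locally compact totally disconnected space $Y$. Then each orbit $Hy$ is homeomorphic to $H/H_y$. Any open $H$-stable subset $Y_0$ is the first term of a chain $Y_0\subset\dots\subset Y_l=Y$ of open $H$-stable subsets such that $Y_j-Y_{j-1}$ is a single orbit $Hy_j$, and there are exact sequences
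\begin{equation}\label{ses}
0\to\Cc(Y_{j-1})\to\Cc(Y_j)\to\ind_{H_{y_j}}^H\1\to 0.
\end{equation}
\end{prop}

We put $\Dist(Y,\chi)=\Hom_H(\Cc(Y),\chi)$. For $\mu$ in this space and $C$ compact open in $Y$, we write $\mu(C)$ for the value of $\mu$ on the characteristic function of $C$.

\section{The action of $H$ on flag varieties}

We call a flag $x$ \emph{generic} if $x$ and $\ov x$ are opposite. The generic flags of a flag variety $Y$ form an open $H$-stable subset $Y^\circ$.

\subsection{Orbits}

The first part of the next proof is the density argument familiar from the Noether--Deuring theorem.

\begin{prop}\label{orbits}
The group $H$ has finitely many orbits on a flag variety $Y$, and at most one on $Y^\circ$. The set $X^\circ$ is nonempty, and $X_i^\circ$ is nonempty if and only if $n=2i$.
\end{prop}

\begin{proof}
Let $x=(V_j)$ and $y=(U_j)$ be flags such that the pairs $(x,\ov x)$ and $(y,\ov y)$ are in the same $G$-orbit. The $E$-vector space
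$$\{a\in A_E:\ aV_j\subset U_j \text{ and } a\ov{V_j}\subset\ov{U_j}\text{ for all } j\}$$
is Galois stable and contains an invertible element. By Proposition \ref{descent} it contains an element $h$ of $H$, and then $hx=y$. This proves the first sentence.

Now fix $x\in X$. The pairs $(g,g')\in G\times G$ such that $gx$ and $g'\ov x$ are opposite form a nonempty Zariski open subset of $A_E\times A_E$. By Proposition \ref{descent} for the involution $(a,b)\mapsto(\ov b,\ov a)$, it contains a pair $(g,\ov g)$, and then $gx\in X^\circ$. If $n=2i$, then $p_i(X^\circ)\subset X_i^\circ$. If $n\neq 2i$, a flag in $X_i$ has a member of dimension $n-i$ and none of dimension $i$, so it is not generic.
\end{proof}

\subsection{Stabilisers}

An element of $H$ which fixes a flag $x$ also fixes $\ov x$. Thus $H_x$ is the group of Galois fixed points in the stabiliser in $G$ of the pair $(x,\ov x)$.

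\begin{prop}\label{generic}
Let $x$ be a generic flag of length $r$. Then $H_x$ is unimodular, and $\Nrd(H_x)$ equals $N_{E/F}(E^*)$ if $r$ is even, and $F^*$ if $r$ is odd.
\end{prop}

\begin{proof}
Write $x=(V_j)$ and $W_j=V_j\cap\ov{V_{r+1-j}}$, so that $V=\bigoplus_j W_j$ and $\ov{W_j}=W_{r+1-j}$. The projectors $e_j$ onto the $W_j$ are the components of $1$ in the corresponding decomposition of $A_E$ into right ideals, hence $\ov{e_j}=e_{r+1-j}$. So the involution exchanges the factors $j$ and $r+1-j$ of $\prod_j GL(W_j)=\prod_j(e_jA_Ee_j)^*$, and
\begin{equation}\label{stab}
H_x\simeq (eAe)^*\times\prod_{j\leq r/2}GL(W_j).
\end{equation}
The first factor is present only if $r$ is odd. In that case $e=e_{(r+1)/2}\in A$, and $eAe$ is a central simple $F$-algebra with $eAe\otimes_F E=\End(W_{(r+1)/2})$. All the factors are unimodular. The reduced norm of $H$ restricts to the reduced norm of $eAe$ on the first factor, and to $g\mapsto N_{E/F}(\Nrd(g))$ on each $GL(W_j)$. The respective images are $F^*$ and $N_{E/F}(E^*)$.
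\end{proof}

\begin{prop}\label{nonunimodular}
If the flag $x$ is not generic, then $H_x$ is not unimodular.
\end{prop}

\begin{proof}
Let $r$ be the length of $x=(V_j)$, and take a basis $(v_1,\dots,v_n)$ adapted to $x$ and $\ov x$. Let $a_i$ (resp.\ $b_i$) be the least $j$ such that $v_i\in V_j$ (resp.\ $v_i\in\ov{V_j}$). The elements of $A_E$ which preserve both flags form a Galois stable subalgebra $R$, and $H_x=(R\cap A)^*$. In terms of the matrix units $e_{ij}$ of our basis,
$$R=\bigoplus_{a_i\leq a_j,\ b_i\leq b_j}\D e_{ij}.$$
Grade $R$ by giving $\D e_{ij}$ the degree $(a_j-a_i)+(b_j-b_i)\geq 0$. The part $J$ of positive degree is a nilpotent two-sided ideal.

We have $J\neq0$. Otherwise no two distinct points of the set $\{(a_i,b_i)\}$ would be comparable for the product order. As the $a_i$ take all values in $\{1,\dots,r\}$, this set would be the graph of a strictly decreasing map from $\{1,\dots,r\}$ to itself. Then $b_i=r+1-a_i$ for all $i$, and $x$ would be generic.

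For $g\in R^*$, put $\delta(g)=|\det_E(\Ad(g)_{|R})|_E$. This character is trivial on $1+J$, which consists of unipotent elements, and it satisfies $\delta(\ov g)=\delta(g)$. Conjugation by $t=\diag(\w^{-a_i-b_i})\in R^*$ is multiplication by $\w^k$ in degree $k$. Hence $\delta(t)<1$, and $t$ is central in $R$ modulo $J$. Choose $z\in E$ with $z+\ov z=1$, and put
$$s=z\,t\,\ov t+\ov z\,\ov t\,t.$$
Then $\ov s=s$ and $s\in t\,\ov t\,(1+J)$. So $s\in H_x$ and $\delta(s)=\delta(t)^2<1$. Since $R=(R\cap A)\otimes_F E$, this says that left and right multiplication by $s$ scale the additive Haar measure of $R\cap A$ by different factors. The unit group of $R\cap A$ is therefore not unimodular.
\end{proof}

\section{Equivariant distributions}

\subsection{Extension from the open orbit}

\begin{LM}\label{split}
Let $S$ be the stabiliser in $H$ of a complete flag, $\delta$ a character of $S$, and $\psi$ a character of $H$ with $\psi_{|S}\neq\delta$. Then every exact sequence of representations of $H$
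$$0\to\Ind_S^H\delta\to\pi\to\psi\to0$$
splits.
\end{LM}

\begin{proof}
Let $I_0\subset\Ind_S^H\delta$ be the kernel of evaluation at $1$. Then $\pi/I_0$ is a two dimensional representation of $S$, with subrepresentation $\delta$ and quotient $\psi_{|S}$.

Let $c$ be a commutator of two elements of $S$. It acts unipotently on $\pi/I_0$. In a basis adapted to the flag, $c$ is triangular, and its diagonal entries are units of the ring of integers $O_\D$. A conjugate of $c$ by a suitable diagonal matrix thus lies in $GL(n,O_\D)$. So $c$ belongs to a compact subgroup of $S$, and acts on $\pi/I_0$ with finite order. Hence it acts trivially.

It follows that $S$ acts on $\pi/I_0$ by commuting operators, and the eigenspaces of an element $s$ with $\delta(s)\neq\psi(s)$ split $\pi/I_0$ as $\delta\oplus\psi_{|S}$. Evaluation at $1$ therefore extends to an $S$-map $\pi\to\delta$. By Proposition \ref{Frob}(b), this comes from an $H$-map $\pi\to\Ind_S^H\delta$ which is the identity on $\Ind_S^H\delta$.
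\end{proof}

\begin{prop}\label{extension}
Let $\chi$ be a unitary character of $H$, and $Y$ a flag variety. The restriction map $\Dist(Y,\chi)\to\Dist(Y^\circ,\chi)$ is injective. It is bijective if $Y=X$.
\end{prop}

\begin{proof}
Apply Proposition \ref{filtr} with $Y_0=Y^\circ$. It suffices to prove the two assertions for each map $\Dist(Y_j,\chi)\to\Dist(Y_{j-1},\chi)$. Put $S=H_{y_j}$. By Proposition \ref{Frob}(a), the contragredient of \eqref{ses} is an exact sequence
$$0\to\Ind_S^H\delta_S\to\Cc(Y_j)^\vee\to\Cc(Y_{j-1})^\vee\to0,$$
and our map is obtained by taking the vectors on which $H$ acts through $\chi^{-1}$. By Proposition \ref{nonunimodular}, the positive character $\delta_S$ is nontrivial, so it differs from the unitary character $\chi^{-1}_{|S}$. Hence $\Hom_H(\chi^{-1},\Ind_S^H\delta_S)=0$ by Proposition \ref{Frob}(b), which gives injectivity. If $Y=X$ and $\mu\in\Dist(Y_{j-1},\chi)$ is nonzero, apply Lemma \ref{split} to the inverse image $\pi$ of the line $\C\mu$ in $\Cc(Y_j)^\vee$. The splitting lifts $\mu$ to $\Dist(Y_j,\chi)$.
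\end{proof}

\subsection{The total mass on the projective line}

\begin{prop}\label{mass}
Suppose that $n=2$. If $\mu\in\Dist(X,\1)$ is nonzero, then $\mu(X)\neq0$.
\end{prop}

\begin{proof}
The set $X^\circ$ is a single orbit with unimodular stabiliser, so $\Dist(X^\circ,\1)$ is spanned by a positive invariant measure. By Proposition \ref{extension}, we may rescale $\mu$ so that $\mu(C)>0$ for every nonempty compact open subset $C$ of $X^\circ$.

Here $X$ is the set of lines of $V$, and $X-X^\circ$ is the set of Galois stable lines. If $m=1$, there is no such line, because it would descend to a proper nonzero right ideal of $A=D$. Then $X=X^\circ$ and $\mu(X)>0$.

Otherwise $m=2$ and $\D=D\otimes_F E$. The group $H=GL(2,D)$ acts on $X=\D\cup\{\infty\}$ by homographies, and $X^\circ=\D-D$. Let $L$ be any $O_F$-lattice in $\D$, and put
$$L'=\w L+(L\cap D),\qquad Q=q^{d^2}.$$
Then $L'$ is the disjoint union of $[L\cap D:\w(L\cap D)]=Q$ sets $\w L+b$ with $b\in D$. The maps $v\mapsto\w v+b$ come from $H$, so $\mu(L')=Q\mu(L)$. The compact open set $L-L'$ does not meet $D$, and it is nonempty since $[L:\w L]=Q^2$. Therefore
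$$(1-Q)\,\mu(L)=\mu(L-L')>0,$$
so that $\mu(L)<0$ for every lattice $L$. Finally, the map $v\mapsto v^{-1}$ also comes from $H$, and it sends $X-O_\D$ onto the maximal ideal $\mathfrak p_\D$ of $O_\D$. Hence $\mu(X)=\mu(O_\D)+\mu(\mathfrak p_\D)<0$.
\end{proof}

\subsection{Linear forms on the Steinberg representation}

As $n\equiv md \pmod 2$, the following is the theorem of the introduction.

\begin{thm}\label{main}
The space $\Hom_H(St,\chi)$ is a line if $\chi=\eta^{n-1}$, and is zero for every other character $\chi$ of $H$.
\end{thm}

\begin{proof}
Write $\chi=\xi\circ\Nrd$. The center $F^*$ of $H$ acts trivially on $St$, so $\Hom_H(St,\chi)=0$ unless $\xi^{md}=\1$. We may thus assume that $\chi$ is unitary. By the definition of $St$,
$$\Hom_H(St,\chi)=\{\mu\in\Dist(X,\chi):\ p_{i*}\mu=0\text{ in }\Dist(X_i,\chi)\text{ for all }i\}.$$

If $y$ is a generic flag, Propositions \ref{Frob}(c) and \ref{generic} show that $\Dist(Hy,\chi)$ is a line if $\chi=\1$, or if $\chi=\eta$ and $y$ has even length, and that it is zero otherwise. The flags in $X$ have length $n$, and those in $X_i$ have length $n-1$. Propositions \ref{orbits} and \ref{extension} therefore give:
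\begin{enumerate}
\item[(i)] $\Dist(X,\chi)$ is a line if $\chi=\1$, or if $\chi=\eta$ and $n$ is even, and it is zero otherwise;
\item[(ii)] $\Dist(X_i,\chi)=0$, unless $n=2i$ and $\chi=\1$.
\end{enumerate}
This proves the theorem except when $n=2k$ and $\chi=\1$. In that case we must show that $p_{k*}\mu\neq0$ for a nonzero $\mu\in\Dist(X,\1)$.

Fix $y\in X_k^\circ$, and put $S=H_y$, $Z=p_k^{-1}(y)$ and $U=p_k^{-1}(X_k^\circ)$. The open set $U$ contains $X^\circ$, so $\mu_{|U}\neq0$ by Proposition \ref{extension}. Since $X_k^\circ\simeq H/S$, the map $f\mapsto(h\mapsto(h\cdot f)_{|Z})$ is an isomorphism
$$\Cc(U)\simeq\ind_S^H\Ci(Z).$$
It takes $p_k^*\,\Cc(X_k^\circ)$ onto the subrepresentation induced from the constant functions on $Z$. As $S$ is unimodular, Proposition \ref{Frob}(c) attaches to $\mu_{|U}$ a nonzero $S$-invariant linear form $\nu$ on $\Ci(Z)$. By functoriality, $\mu$ vanishes on $p_k^*\,\Cc(X_k^\circ)$ if and only if $\nu(Z)=0$.

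Now the middle summand $W_k$ in the decomposition of $V$ attached to $y$ has dimension $2$, and $Z$ identifies with the set of its lines. The factor $(eAe)^*$ of $S$ in \eqref{stab} acts on this set through $eAe\otimes_F E=\End(W_k)\simeq\M(2,\D)$. Proposition \ref{mass}, applied to the central simple algebra $eAe$ in place of $A$, gives $\nu(Z)\neq0$. Hence $p_{k*}\mu\neq0$.
\end{proof}

\begin{rem}
For a character $\omega$ of $E^*$, put $St(\omega)=St\otimes(\omega\circ\Nrd)$. The reduced norm of $G$ extends that of $H$, so $\Hom_H(St(\omega),\1)=\Hom_H(St,\omega_{|F^*}^{-1}\circ\Nrd)$. We recover the other formulation given in \cite{M}: the representation $St(\omega)$ carries a nonzero $H$-invariant linear form exactly when $\omega_{|F^*}=\eta_{E/F}^{md-1}$, and this form is then unique up to a scalar.
\end{rem}

\begin{thebibliography}{P99}

\bibitem[AR]{AR} U. K. Anandavardhanan and C. S. Rajan, \emph{Distinguished representations, base change, and reducibility for unitary groups}, Int. Math. Res. Not. (2005), no. 14.

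\bibitem[BZ]{BZ} I. N. Bernstein and A. V. Zelevinsky, \emph{Representations of the group $GL(n,F)$ where $F$ is a non-archimedean local field}, Russian Math. Surveys 31 (1976), no. 3, 1--68.

\bibitem[BP]{BP} R. Beuzart-Plessis, \emph{On distinguished square-integrable representations for Galois pairs and a conjecture of Prasad}, Invent. Math. 214 (2018), 437--521.

\bibitem[BD]{BD} P. Blanc and P. Delorme, \emph{Vecteurs distributions $H$-invariants de repr\'esentations induites, pour un espace sym\'etrique r\'eductif $p$-adique $G/H$}, Ann. Inst. Fourier 58 (2008).

\bibitem[B]{B} P. Broussous, \emph{Branching laws for the Steinberg representation: the rank $1$ case}, arXiv:1810.06910.

\bibitem[BC]{BC} P. Broussous and F. Court\`es, \emph{Distinction of the Steinberg representation}, Int. Math. Res. Not. (2014); arXiv:1208.3332.

\bibitem[C]{C} F. Court\`es, \emph{Distinction of the Steinberg representation III: the tamely ramified case}, Ann. Inst. Fourier 67 (2017), 1521--1607.

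\bibitem[H]{H} J. Hakim, \emph{Distinguished $p$-adic representations}, Duke Math. J. 62 (1991).

\bibitem[HS]{HS} J. Hong and B. Sun, \emph{Generalized semi-invariant distributions on $p$-adic spaces}, arXiv:1506.02766.

\bibitem[M]{M} N. Matringe, \emph{Distinction of the Steinberg representation for inner forms of $GL(n)$}, Math. Z. 287 (2017); arXiv:1602.05101.

\bibitem[PR]{PR} V. Platonov and A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem[P92]{P92} D. Prasad, \emph{Invariant forms for representations of $GL_2$ over a local field}, Amer. J. Math. 114 (1992).

\bibitem[P01]{P01} D. Prasad, \emph{On a conjecture of Jacquet about distinguished representations of $GL(2)$}, Duke Math. J. 109 (2001).

\bibitem[P15]{P15} D. Prasad, \emph{A `relative' local Langlands correspondence}, preprint, 2015.

\bibitem[S]{S} G. Shtotland, \emph{Distinction of the Steinberg representation and the dual group of a symmetric space}, arXiv:2501.01701.

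\bibitem[WZ]{WZ} C. Wang and J. Zou, \emph{Distinction of the Steinberg representation with respect to a symmetric pair}, arXiv:2410.03247.

\end{thebibliography}

\end{document}
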